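\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{mathtools,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Roman{claim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\DeclareMathOperator{\dv}{div}

\title[Constant mean curvature surfaces with symmetric convex boundary]{On constant mean curvature surfaces with symmetric convex boundary in \texorpdfstring{$\mathbb R^3$ and $\mathbb H^2\times\mathbb R$}{R3 and H2xR}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ros and Rosenberg proved that a compact surface of constant mean curvature $H$, embedded in a half-space of $\mathbb R^3$ and bounded by a convex curve of the boundary plane, is a disk when $H$ is small with respect to the curve.
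We remove the smallness assumption for every strictly convex curve with an axis of symmetry.
The same result is obtained in $\mathbb H^2\times\mathbb R$ for horoconvex curves.
The proof consists of two incompatible estimates for the horizontal flux through a handle.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By an \emph{$H$-surface} we mean a surface of constant mean curvature $H>0$ in $\mathbb R^3$ or in $\mathbb H^2\times\mathbb R$.
Alexandrov's reflection method \cite{alexandrov} shows that a closed embedded $H$-surface is a rotational sphere.
Compact $H$-surfaces with boundary are much less understood, see the survey \cite{lopez}.
When the boundary is a circle of $\mathbb R^3$, the surface is a spherical cap if it is embedded and transverse to the plane of the circle \cite{bemr}, or if it is an immersed disk, by recent work of Espinar \cite{espinar} and Maximo--Nunes \cite{maximo-nunes}.

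For other convex planar curves the first problem is to determine the topology.
Let $M$ be a compact connected $H$-surface embedded in a half-space of $\mathbb R^3$, and bounded by a strictly convex curve $\Gamma$ of the boundary plane.
\emph{Is $M$ a disk?}
Ros and Rosenberg \cite{ros-rosenberg} proved that it is when $H$ is small enough in terms of $\Gamma$.
Their theorem was carried over to $\mathbb H^3$ by Semmler \cite{semmler}, to higher order mean curvatures by Nelli--Semmler \cite{nelli-semmler}, and to $\mathbb H^2\times\mathbb R$ and $\mathbb H^n\times\mathbb R$ by Moraru--Nelli \cite{moraru-nelli}, Nelli--Pipoli \cite{nelli-pipoli}, and Nelli--Pipoli--Russo \cite{npr}.
In each of these results either the boundary is small, or the mean curvature is close to its critical value.
This allows one to compare $M$ with small barriers and to decompose it into graphs.

Without smallness, two cases are known to us.
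If $\Gamma$ has two orthogonal axes of symmetry, the answer follows at once from the reflection method.
In $\mathbb H^2\times\mathbb R$, if $\Gamma$ is horoconvex and $H\le1/2$, then $M$ is a vertical graph by Nelli--Sa Earp--Santos--Toubiana \cite{nsst}.
The purpose of this paper is to answer the question, for all values of $H$, when $\Gamma$ has a single axis of symmetry.

\begin{theorem*}
Let $M$ be a compact connected $H$-surface embedded in the upper half-space of $\mathbb R^2\times\mathbb R$ (resp.\ $\mathbb H^2\times\mathbb R$), which meets the slice at height zero exactly along its boundary $\Gamma$.
If $\Gamma$ is a strictly convex (resp.\ horoconvex) curve with an axis of symmetry, then $M$ is a topological disk.
\end{theorem*}

No bound is imposed on $H$, on the size of $\Gamma$, or on the pinching of its curvature, and $M$ is not assumed to be stable.
We do not know whether the symmetry can be dropped, and our argument does not cover higher dimensions, cf.\ Remark~\ref{final}.

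Let us describe the proof.
By reflection, $M$ consists of two graphs over a domain of the vertical plane of symmetry, and the handles of $M$ correspond to the holes of this domain.
Reflections give no information on these holes, so we attach a number to each of them: the flux of the translations along the axis of $\Gamma$.
Looking at the part of $M$ above a hole, we find that this flux has a strict sign. In physical terms, every handle is under tension.
Then we look at the part of $M$ below the lowest hole.
We subtract from the flux potential of $M$ that of a foliation by translation $H$-surfaces, and obtain a function $\Psi$ whose gradient behaves like the square of a complex number.
Hence half of its angle can be followed along the level curves of $\Psi$.
The tension produces a level curve shaped like an arch, and the half-angle shows that $\Gamma$ has a waist between its feet.
This contradicts convexity.

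Some ingredients are classical.
The flux is that of Korevaar--Kusner--Solomon \cite{kks}.
It was used by Ros \cite{ros} to restrict the topology of minimal surfaces with convex boundary curves, and a boundary flux also enters the recent uniqueness theorem for the Lane--Emden equation on convex planar domains in \cite{bcdt}.
The tension estimate is an infinitesimal form of continuous Steiner symmetrization, whose use for symmetry problems is due to Brock \cite{brock}.
The foliation is a field of extremals in the sense of Weierstrass, and the turning of arcs is controlled by Hopf's secant argument \cite{hopf}.
We have not met the half-angle argument elsewhere.

In Section \ref{sec:symmetric} we set up the problem and apply the reflection method.
The foliation is constructed in Section \ref{sec:translation}.
Section \ref{sec:flux} contains the tension estimate (Proposition \ref{tension}), and Section \ref{sec:level} the study of the level curves (Proposition \ref{arch}).
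These are combined in Section \ref{sec:main} to prove the main result, Theorem \ref{main}.

\section{Symmetric \texorpdfstring{$H$}{H}-surfaces}
\label{sec:symmetric}

Let $\mathbb M^2(\kappa)$ be $\mathbb R^2$ for $\kappa=0$ and $\mathbb H^2$ for $\kappa=-1$.
We fix a geodesic $\ell$ of $\mathbb M^2(\kappa)$ and use Fermi coordinates $(x,y)$ with $\ell=\{y=0\}$.
The metric of $\mathbb M^2(\kappa)\times\mathbb R$ is then
$$\lambda(y)^2dx^2+dy^2+dt^2,\qquad \lambda(y)\coloneqq\begin{cases}1&\text{if }\kappa=0,\\ \cosh y&\text{if }\kappa=-1.\end{cases}$$
We set $\Lambda(y)\coloneqq\int_0^y\lambda$.
The field $\partial_x$ is Killing, and we denote by $\pi(x,y,t)\coloneqq(y,t)$ the projection along its orbits.
The vertical plane $\{y=0\}$ is called $\Pi$.

\begin{definition}
A smooth Jordan curve $\Gamma\subset\mathbb M^2(\kappa)\times\{0\}$ is \emph{admissible} if it is symmetric with respect to $\ell$ and
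\begin{enumerate}
\item for $\kappa=0$, it is \emph{strictly convex}, i.e.\ it is convex and contains no segment;
\item for $\kappa=-1$, it is \emph{horoconvex}, i.e.\ its geodesic curvature is larger than one.
\end{enumerate}
We write $\Omega$ for the open domain bounded by $\Gamma$, and $\Gamma_+\coloneqq\Gamma\cap\{y\ge0\}$.
\end{definition}

\begin{remark}
\label{convexity}
A curve equidistant from a geodesic meets an admissible $\Gamma$ in at most two points, and transversally if the points are two.
This is clear for $\kappa=0$.
For $\kappa=-1$, such a curve has curvature less than one, so every critical point of a Busemann function along it is a strict minimum.
Now $\overline\Omega$ lies in the horodisk tangent to $\Gamma$ at any $q\in\Gamma$.
Hence an equidistant curve through $q$ meets $\overline\Omega$ on one side of $q$ only, and meets it only at $q$ if it is tangent to $\Gamma$ there.

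Applying this to the curves $y=\mathrm{const}$, we see that \emph{along $\Gamma_+$ the function $y$ first increases and then decreases}.
\end{remark}

Until the end of Section \ref{sec:level}, $\Gamma$ is admissible and $M$ is a compact connected embedded $H$-surface, smooth up to the boundary, with
$$\partial M=\Gamma,\qquad M\setminus\Gamma\subset\{t>0\},\qquad 4H^2+\kappa>0.$$
Let $W$ be the bounded open set with boundary $M\cup\Omega$.
Let $\nu$ be the unit normal of $M$ pointing out of $W$, and $(\nu_1,\nu_2,\nu_3)$ its components in the orthonormal frame $(\lambda^{-1}\partial_x,\partial_y,\partial_t)$.
At a highest point of $M$ the mean curvature vector points into $W$, so $\dv\nu=2H$ and $\Delta t=-2H\nu_3$ on $M$.

The surface $M\setminus\Gamma$ is real analytic.
If $Y$ generates horizontal translations, then $\langle\nu,Y\rangle$ solves the Jacobi equation.
It does not vanish on any open set, since otherwise $M\setminus\Gamma$ would be invariant under the flow of $Y$.

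The next lemma is the usual reflection argument.
We give the proof because $M$ may be tangent to the slice along $\Gamma$.

\begin{lemma}
\label{reflection}
The surface $M$ is symmetric with respect to $\Pi$.
There is a positive function $\rho$ on $D\coloneqq W\cap\Pi$ such that $W=\{(x,t)\in D,\ |y|<\rho(x,t)\}$.
Moreover $\nu_2>0$ on $M\cap\{y>0,\,t>0\}$, and this set is the graph of $\rho$.
\end{lemma}

\begin{proof}
Fix $x_0\in\mathbb R$.
Let $Y$ be the Killing field of the translations along the geodesic $\{x=x_0\}$ of $\mathbb M^2(\kappa)$, normalized by $Y=\partial_y$ on $\{x=x_0\}$.
Let $u$ be the parameter of its flow, with $u=0$ on $\Pi$.
The reflections across the planes $u=\mathrm{const}$ are isometries.
By Remark \ref{convexity}, the orbit of a point $q\in\Gamma$ with $u>0$ meets $\Gamma$ only at $q$ and at its mirror image, and $\langle n,Y\rangle>0$ at $q$, where $n$ is the outer normal of $\Omega$.

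We first check that $\langle\nu,Y\rangle>0$ at the points of $M\setminus\Gamma$ near such a $q$.
Write $\nu=\sin\theta\,n+\cos\theta\,\partial_t$ at $q$, with $0\le\theta\le\pi$.
The assertion is clear if $\sin\theta>0$.
The value $\theta=0$ is excluded by Hopf's boundary lemma, as $t$ would be superharmonic near $q$.
If $\theta=\pi$, then $M$ is locally the graph of a function $v\ge0$ over the exterior of $\Omega$, and $W$ lies above it.
Let $(\sigma,d)$ be Fermi coordinates along $\Gamma$, where $d$ is the distance from $\Omega$.
On $\Gamma$ we have $v=0$ and $v_d\ge0$, and $v_d(q)=0$.
Hence $v_{\sigma d}(q)=0$ and $v_{dd}(q)=2H$, so that $v_\sigma=o(d)$ and $v_d\ge Hd$ near $q$.
The horizontal part of $\nu$ is a positive multiple of $\nabla v$, so its direction tends to $n$, and the assertion follows.

Now consider the components of the intersections of $W$ with the orbits of $Y$.
Let $m$ be the supremum of the $u$-coordinates of their midpoints, and suppose $m>0$.
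The reflection of $W\cap\{u>m\}$ across $\{u=m\}$ is contained in $W$.
Take a sequence of components whose midpoints tend to $m$ and whose endpoints converge to $q,q'\in M$.
If $q,q'$ have positive height, the reflected surface touches $M$ at an interior point (if $q\ne q'$), or tangentially at a point of $\{u=m\}$ (if $q=q'$).
By the Maximum Principle and analyticity, $M$ is then symmetric with respect to $\{u=m\}$.
This is impossible, since $\Gamma$ is compact and symmetric with respect to $\{u=0\}$.
So $q,q'\in\Gamma$, and $m>0$ forces $q=q'$.
But $\langle\nu,Y\rangle\le0$ at the initial point of each component, which contradicts the previous paragraph.

Thus $m\le0$.
Arguing in the same way with $-Y$, we find that all the components are centered on $\Pi$.
In particular $\langle\nu,Y\rangle\ge0$ on $M\cap\{y>0,\,t>0\}$, and the inequality is strict by the Maximum Principle for the Jacobi equation.
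Since $x_0$ is arbitrary, the lemma follows.
\end{proof}

\begin{notations*}
Being symmetric, $M$ meets $\Pi$ orthogonally.
The intersection consists of an arc $\gamma_0$ joining the endpoints of $\Gamma_+$, and of $g\ge0$ closed curves $\gamma_1,\dots,\gamma_g$.
The surface $M_+\coloneqq M\cap\{y\ge0\}$ is connected, and its interior is diffeomorphic to the planar domain $D$.
Hence $M_+$ has genus zero, and its boundary components are $\Gamma_+\cup\gamma_0,\gamma_1,\dots,\gamma_g$.
Since $M$ is the double of $M_+$ along the curves $\gamma_j$, \emph{$M$ is a disk if and only if $g=0$}.
For $j\ge1$, the region of $\Pi$ enclosed by $\gamma_j$ is disjoint from $D$, and we call it a \emph{hole}.
\end{notations*}

We shall need a bound on the height of the holes. Set
\begin{equation}
\label{hstar}
h_*\coloneqq\frac1H\quad\text{if }\kappa=0,\qquad
h_*\coloneqq\frac{4H}{\sqrt{4H^2-1}}\arctan\frac1{\sqrt{4H^2-1}}\quad\text{if }\kappa=-1.
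\end{equation}
A compact vertical $H$-graph with boundary in a slice stays within distance $h_*$ of that slice.
This is due to Serrin \cite{serrin} for $\kappa=0$, and to Aledo--Espinar--G\'alvez \cite[Theorem 2.1]{aeg} for $\kappa=-1$.

\begin{lemma}
\label{height}
The curves $\gamma_1,\dots,\gamma_g$ are contained in $\{t\le h_*\}$.
\end{lemma}

\begin{proof}
Let $h_M$ be the maximum of $t$ on $M$.
Reflection across horizontal slices shows that $M\cap\{t>h_M/2\}$ is a vertical graph with $\nu_3>0$.
Therefore $h_M/2\le h_*$.
At a highest point of $\gamma_j$, $j\ge1$, we have $\nu_3=-1$, so this point has height at most $h_M/2$.
\end{proof}

\section{Translation \texorpdfstring{$H$}{H}-surfaces}
\label{sec:translation}

In this section we foliate a slab of any height less than $h_*$, on one side of $\Pi$, by $H$-surfaces invariant under the flow of $\partial_x$.
That $h_*$ is also the height of the horizontal $H$-cylinder was observed by Manzano \cite{manzano}.
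From now on, $\dv$ and $\nabla$ denote the Euclidean operators of the $(y,t)$-plane, unless stated otherwise.

\begin{proposition}
\label{field}
Let $0<T<h_*$.
There is a continuous unit vector field $V=(s,c)$ on $[0,\infty)\times[0,T]$ such that $V=(0,1)$ for $t=T$, while for $t<T$ it is smooth and satisfies
$$s>0,\qquad \dv(\lambda V)=2H\lambda.$$
\end{proposition}

\begin{proof}
For $\kappa=0$ take $c=1-2H(T-t)$ and $s=\sqrt{1-c^2}$.

Let $\kappa=-1$.
For $\eta\in\mathbb R$ and $\alpha\in[0,\pi]$ define $y(\alpha,\eta)$ and $d(\alpha,\eta)$ by
$$y_\alpha=\frac{\cos\alpha}{K},\qquad d_\alpha=\frac{\sin\alpha}{K},\qquad y(0,\eta)=\eta,\qquad d(0,\eta)=0,$$
where $K\coloneqq2H-\tanh y\,\sin\alpha$ lies between $2H-1>0$ and $2H+1$.
The curve $\alpha\mapsto(y,T-d)$ has unit normal $(\sin\alpha,\cos\alpha)$ and curvature $K$.
So if these curves foliate a region, the field $V\coloneqq(\sin\alpha,\cos\alpha)$ satisfies there
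$$\lambda^{-1}\dv(\lambda V)=K+\tanh y\,\sin\alpha=2H.$$

The function $y-\eta$ is bounded, and $y(\pi-\alpha,\eta)=y(\alpha,\eta)$ by uniqueness of solutions.
Moreover $y_\eta>0$, whence $d_\eta\ge0$.
For $\eta=0$ the solution is $\tanh y=\sin\alpha/(2H)$, and thus
$$d(\pi,0)=\int_0^\pi\frac{2H\sin\alpha}{4H^2-\sin^2\alpha}\,d\alpha=h_*.$$
Next, the function $j\coloneqq y_\eta\sin\alpha-d_\eta\cos\alpha$ is positive for $0<\alpha<\pi$.
This is evident for $\alpha\ge\pi/2$.
For $\alpha<\pi/2$ we have $d_{\alpha\eta}=y_{\alpha\eta}\tan\alpha$, so $(j/\cos\alpha)_\alpha=y_\eta/\cos^2\alpha>0$, and $j=0$ at $\alpha=0$.
Hence $(\alpha,\eta)\mapsto(y,d)$ is a local diffeomorphism for $0<\alpha<\pi$.

Fix $d_0\in(0,h_*)$.
The set of $\eta$ with $d(\pi,\eta)>d_0$ is an interval $(\eta_0,\infty)$, where $-\infty\le\eta_0<0$.
On this interval the equation $d(\alpha,\eta)=d_0$ defines $\alpha(\eta)\in(0,\pi)$, and $y(\alpha(\eta),\eta)$ has derivative $j/\sin\alpha>0$.
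This function tends to $+\infty$ as $\eta\to+\infty$.
It tends to $\eta_0$ as $\eta\to\eta_0$, because $\alpha(\eta)\to\pi$ if $\eta_0$ is finite.
So it takes every value $y\ge0$ exactly once, and $V$ is well defined and smooth for $0\le t<T$.
Finally $d\ge(1-\cos\alpha)/(2H+1)$, so $V\to(0,1)$ uniformly as $t\to T$.
\end{proof}

\section{Flux estimates}
\label{sec:flux}

Write $\nu_\perp\coloneqq(\nu_2,\nu_3)$.
Where $\nu_1\ne0$, the surface $M$ is locally a graph over the $(y,t)$-plane, and the equation $\dv\nu=2H$ of the ambient space reads
\begin{equation}
\label{sheet}
\dv(\lambda\nu_\perp)=2H\lambda.
\end{equation}
Since the set $\{\nu_1\ne0\}$ is dense, the one-form
\begin{equation}
\label{omega}
\omega\coloneqq\lambda(\nu_2\,dt-\nu_3\,dy)-2H\Lambda\,dt
\end{equation}
is closed on $M$.
It vanishes along each $\gamma_j$, and $\gamma_1,\dots,\gamma_g$ generate the first homology group of $M_+$.
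Hence there is a smooth function $\Phi$ on $M_+$ with
$$d\Phi=\omega,\qquad\Phi=0\ \text{ on }\gamma_0,$$
and $\Phi$ is constant on each $\gamma_j$.
Up to a factor, the constant $\Phi(\gamma_j)$ is the flux of $\partial_x$ through the corresponding handle.
Our aim is to determine its sign.

Let $\mathcal C\coloneqq\{\nu_1=0\}\setminus\Gamma$, which is the set of critical points of $\pi$ on $M\setminus\Gamma$.
We refer to the orbits of $\partial_x$ as \emph{lines}.

\begin{lemma}
\label{folds}
For each $\delta>0$, the lines of height at least $\delta$ meet $M$ in a bounded number of points.
There is a set $E\subset\pi(\mathcal C)$, finite in each half-plane $\{t\ge\delta\}$, such that $\pi(\mathcal C)\setminus E$ is a smooth curve and all points of $\mathcal C$ over it are ordinary folds of $\pi|_M$.
\end{lemma}

\begin{proof}
A line of positive height meets $M$ in a compact analytic subset of the line, that is, in a finite set.
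The number of points is locally bounded by the Weierstrass preparation theorem.

The function $\lambda\nu_1$ is a non-trivial solution of the Jacobi equation, so the points where it vanishes together with its differential are isolated \cite{cheng}.
The analytic set $\mathcal C$ is locally a finite union of analytically parametrized arcs.
None of them is contained in a line, so $\pi|_{\mathcal C}$ fails to be an immersion only at isolated points.
All the remaining points of $\mathcal C$ are folds.
Finally, $\pi(\mathcal C)$ is subanalytic of dimension at most one in $\{t>0\}$, so it is a smooth curve outside a locally finite set \cite{bierstone-milman}.
Let $E$ be the union of this set with the projections of the exceptional points above.
\end{proof}

A \emph{chord} is a component of the intersection of $W$ with a line.
Over a point $(y,t)\notin\pi(\mathcal C)$ with $t>0$ there are finitely many chords.
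Let $L_i$ and $R_i$ be their left and right endpoints, and $m_i\coloneqq(x(L_i)+x(R_i))/2$ their midpoints.
Given a smooth non-decreasing function $f\colon\mathbb R\to[0,1]$, we define
$$Z_f(y,t)\coloneqq\sum_i f(m_i)\bigl(\nu_\perp(R_i)-\nu_\perp(L_i)\bigr).$$
This field has bounded support, is bounded on $\{t\ge\delta\}$, and is smooth outside $\pi(\mathcal C)$.

\begin{lemma}
\label{chords}
We have $\dv(\lambda Z_f)\le0$ on $\{t>0\}$ in the sense of distributions.

Suppose moreover that, over a point $b\in\pi(\mathcal C)\setminus E$, the set $\overline W$ has a component $[x_-,x_+]$ containing a fold at $\xi\in(x_-,x_+)$, and that
$$f\Bigl(\frac{x_-+\xi}2\Bigr)<f\Bigl(\frac{\xi+x_+}2\Bigr).$$
Then $\dv(\lambda Z_f)$ does not vanish on any neighborhood of $b$.
\end{lemma}

\begin{proof}
We first work outside $\pi(\mathcal C)$.
Set $F(p)\coloneqq p/\sqrt{1+|p|^2}$, which is the gradient of a convex function on $\mathbb R^2$.
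With $p_i\coloneqq\lambda\nabla x(R_i)$ and $p_i'\coloneqq-\lambda\nabla x(L_i)$ we have
$$\nu_\perp(R_i)=-F(p_i),\qquad\nu_\perp(L_i)=-F(p_i'),\qquad 2\lambda\nabla m_i=p_i-p_i'.$$
Both endpoints satisfy \eqref{sheet}, and therefore
\begin{equation}
\label{interior}
\dv(\lambda Z_f)=-\frac12\sum_if'(m_i)\bigl(F(p_i)-F(p_i')\bigr)\cdot(p_i-p_i')\le0.
\end{equation}

Now let $b\in\pi(\mathcal C)\setminus E$, and let $e$ be a unit normal to $\pi(\mathcal C)$ at $b$.
The field $Z_f$ extends continuously up to the curve from each side.
Call $Z^+$ its limit at $b$ from the side to which $e$ points, and $Z^-$ the other limit.
We compute $(Z^+-Z^-)\cdot e$ by adding the contributions of the components of $\overline W\cap\pi^{-1}(b)$.

A component reduced to a point is the limit of a chord whose two endpoints come together, so it contributes nothing.
Let $J$ be a non-degenerate component, with midpoint $m$.
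The line crosses $M$ transversally at the endpoints of $J$.
So the values $a_L$, $a_R$ of $\nu_\perp\cdot e$ at the left and right endpoints lie in $(-1,1)$.
The other points of $M$ on $J$ are folds, where $\nu_\perp=\pm e$.
When the line moves to the side $\pm$, the segment $J$ splits into chords exactly at the folds with $\nu_\perp=\pm e$.
Let $m_L^\pm\le m\le m_R^\pm$ be the limits of the midpoints of the first and of the last of these chords.
The intermediate chords have the same limit normal at both ends, so the contributions of $J$ to $Z^+\cdot e$ and to $Z^-\cdot e$ are respectively
$$f(m_L^+)(1-a_L)-f(m_R^+)(1-a_R)\quad\text{and}\quad f(m_R^-)(1+a_R)-f(m_L^-)(1+a_L).$$
Their difference equals
\begin{equation}
\label{jump}
-\sum_{\pm}\Bigl[\bigl(f(m)-f(m_L^\pm)\bigr)(1\mp a_L)+\bigl(f(m_R^\pm)-f(m)\bigr)(1\mp a_R)\Bigr]\le0.
\end{equation}
Under the additional assumption of the lemma we have $f(m_L^\pm)<f(m_R^\pm)$ for one of the two signs, so \eqref{jump} is strict.

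Let $\varphi\ge0$ be a test function supported in $\{t>0\}\setminus E$.
Integrate by parts outside a tubular neighborhood of $\pi(\mathcal C)$, use \eqref{interior}, and let the width of the neighborhood go to zero. This gives
$$-\int\lambda Z_f\cdot\nabla\varphi\le\int_{\pi(\mathcal C)}\varphi\lambda\,(Z^+-Z^-)\cdot e\le0.$$
Both assertions follow away from $E$.
The points of $E$ are removable, because $Z_f$ is locally bounded and a point of the plane can be cut off by functions whose gradients are arbitrarily small in $L^1$.
\end{proof}

\begin{proposition}
\label{tension}
For every $j\ge1$ we have $\Phi(\gamma_j)<0$.
\end{proposition}

\begin{proof}
Let $(x_0,0,t_0)$ be a highest point of $\gamma_j$.
Near this point $M$ is a graph $t=v(x,y)$, and $W$ lies above it.
By analyticity there is a small $\delta>0$ such that $v(x,0)<t_0$ for $0<|x-x_0|\le\delta$.
Choose $t_1<t_2<t_0$ and $0<\eta<\delta/4$ so that the rectangle $[x_0-\eta,x_0+\eta]\times[t_1,t_2]$ lies inside the hole bounded by $\gamma_j$.
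Take $f$ equal to $0$ on $(-\infty,x_0-\eta]$ and to $1$ on $[x_0+\eta,\infty)$.

For $y$ small, let $\xi$ be a maximum point of $v(\cdot,y)$ on $[x_0-\delta,x_0+\delta]$.
Then $|\xi-x_0|<\delta/2$, the point $(\xi,y,v(\xi,y))$ belongs to $\mathcal C$, and its height is larger than $t_2$.
The segment $[x_0-\delta,x_0+\delta]$ of the line through this point is contained in $\overline W$.
For all but finitely many such $y$, the projection $b$ of the point is not in $E$.
In the notation of Lemma \ref{chords},
$$\frac{x_-+\xi}2<x_0-\frac\delta4,\qquad\frac{\xi+x_+}2>x_0+\frac\delta4,$$
so the non-positive measure $\dv(\lambda Z_f)$ is non-zero on $\{t>t_2\}$.
We test it against a smooth function $\varphi(t)$ increasing from $0$ to $1$ on $[t_1,t_2]$, and obtain
\begin{equation}
\label{positive}
\int_{t_1}^{t_2}\varphi'(t)\,I(t)\,dt>0,\qquad I(t)\coloneqq\int_{\mathbb R}\lambda\,Z_f\cdot(0,1)\,dy.
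\end{equation}

Let $t\in(t_1,t_2)$ be a regular value of the height on $M$.
By Lemma \ref{reflection}, no chord at height $t$ meets $\{|x-x_0|\le\eta\}$.
So $f(m_i)$ equals $1$ for the chords on the right of $x_0$, and $0$ for the others.
By symmetry,
$$I(t)=2\int_0^\infty\lambda\sum_{m_i>x_0}\bigl(\nu_3(R_i)-\nu_3(L_i)\bigr)\,dy.$$
The part of $M_+$ at height $t$ with $x>x_0$ is a finite union of arcs with endpoints on $\Pi$, which we orient by increasing $x$.
Along them $y$ increases at the points $L_i$ and decreases at the points $R_i$, and $d\Phi=-\lambda\nu_3\,dy$ by \eqref{omega}.
Hence $I(t)/2$ is the sum of the increments of $\Phi$ along these arcs.
The first arc starts on $\gamma_j$ and the last one ends on $\gamma_0$.
Two consecutive arcs are separated by a segment in a single component of $\Pi\cap\{t>0\}\setminus\overline D$, so the end of one and the beginning of the next lie on the same curve $\gamma_k$.
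The sum thus reduces to $\Phi(\gamma_0)-\Phi(\gamma_j)=-\Phi(\gamma_j)$, and \eqref{positive} concludes the proof.
\end{proof}

\section{Level curves}
\label{sec:level}

Fix $T\in(0,h_*)$ and let $V=(s,c)$ be the field of Proposition \ref{field}.
The form $\lambda(s\,dt-c\,dy)-2H\Lambda\,dt$ is closed for $t<T$, and continuous up to $t=T$.
Let $S(y,t)$ be its primitive with $S(0,T)=0$, and define
$$\Psi\coloneqq S\circ\pi-\Phi\qquad\text{on }M_T\coloneqq M_+\cap\{t\le T\}.$$
This function is of class $C^1$, and it is smooth for $t<T$.
We have
\begin{equation}
\label{dpsi}
d\Psi=\lambda\bigl[(s-\nu_2)\,dt+(\nu_3-c)\,dy\bigr],
\end{equation}
and also
\begin{equation}
\label{values}
\Psi=-\Lambda(y)-\Phi\ \text{ on }M_T\cap\{t=T\},\qquad\Psi=-\int_t^Ts(0,\tau)\,d\tau\le0\ \text{ on }M_T\cap\gamma_0.
\end{equation}

On the part of $M_T$ where $y>0$ and $t>0$ we use $(x,t)$ as coordinates, and $\nabla\Psi$ will denote $(\Psi_x,\Psi_t)$.
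There $y=\rho(x,t)$, with $\rho_x=-\lambda\nu_1/\nu_2$ and $\rho_t=-\nu_3/\nu_2$.
So \eqref{dpsi} becomes
\begin{equation}
\label{gradient}
\Psi_x=-\frac{\lambda^2}{\nu_2}\,\nu_1(\nu_3-c),\qquad
\Psi_t=\frac\lambda{\nu_2}\bigl(s\nu_2+c\nu_3-\nu_2^2-\nu_3^2\bigr).
\end{equation}
The vanishing of each factor of $\Psi_x$ determines the sign of $\Psi_t$:
\begin{align}
\nu_1=0\quad&\Longrightarrow\quad\Psi_t=\frac{\lambda}{\nu_2}(V\cdot\nu_\perp-1)\le0,\label{down}\\
\nu_3=c\quad&\Longrightarrow\quad\Psi_t=\lambda(s-\nu_2)\ge0.\label{up}
\end{align}
In \eqref{down} both $V$ and $\nu_\perp$ are unit vectors, so the inequality is strict when $\nu_3\neq c$.
In \eqref{up} we used $s^2-\nu_2^2=\nu_1^2$ and $s\ge0$.

\begin{lemma}
\label{half-angle}
Consider a path in $M_T\cap\{y>0,\,t>0\}$ on which $\nabla\Psi\ne0$, and write $\nabla\Psi=|\nabla\Psi|(\sin\vartheta,-\cos\vartheta)$ with $\vartheta$ continuous.
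Then
$$\nu_3-c=k\cos(\vartheta/2),$$
where $k$ is continuous and nowhere zero along the path.
\end{lemma}

\begin{proof}
If $\nu_3=c$, then $\Psi_x=0$ and $\Psi_t>0$ by \eqref{gradient} and \eqref{up}, so $\cos(\vartheta/2)=0$.
Thus $k$ is defined, continuous and non-zero wherever $\cos(\vartheta/2)\ne0$.
At a point where $\cos(\vartheta/2)=0$ we have $\Psi_t>0$, hence $\nu_1\ne0$ by \eqref{down}.
Near this point the first identity in \eqref{gradient} gives the formula, with
$$k=-\frac{2\nu_2|\nabla\Psi|\sin(\vartheta/2)}{\lambda^2\nu_1}\ne0.\qedhere$$
\end{proof}

The following is a variant of Hopf's theorem on turning tangents \cite{hopf}.

\begin{lemma}
\label{turning}
Let $\sigma\colon[0,1]\to\mathbb R^2$ be a regular embedded arc of the $(x,t)$-plane with $t(\sigma(1))\le t\le t(\sigma(0))$ along it.
If $\sigma'(0)$ is horizontal and $\sigma'(1)$ is not, then the total turning of $\sigma'$ is less than $\pi$ in absolute value.
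\end{lemma}

\begin{proof}
The direction of $\sigma(r')-\sigma(r)$, extended by that of $\sigma'(r)$ for $r=r'$, is continuous on the triangle $0\le r\le r'\le1$.
So it has a continuous angle function there.
On the two sides $r=0$ and $r'=1$ this direction belongs to the closed lower half-circle, and we may assume that the angle lies in $[-\pi,0]$ on both.
Its value at $(0,0)$ is an endpoint of this interval, and its value at $(1,1)$ is an interior point.
\end{proof}

\begin{proposition}
\label{arch}
Let $\varepsilon$ be a regular value of $\Psi$ on $M_T\cap\{t<T\}$, and of $\Psi|_{\Gamma_+}$.
Assume that $\{\Psi=\varepsilon\}$ meets neither $\Pi$ nor the slice $\{t=T\}$.
Let $\sigma$ be a component of this level set, and assume that $t>0$ and $\nu_3<c$ at some highest point $p$ of $\sigma$.
Then $\sigma$ is an arc with both endpoints on $\Gamma_+$, and $\nu_3<c$ at these endpoints.
\end{proposition}

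\begin{proof}
The set $\sigma$ is either a closed curve in the interior of $M_T$, or an arc meeting $\Gamma_+$ transversally at its endpoints and nowhere else.
We regard $\sigma\setminus\Gamma_+$ as an embedded curve of the $(x,t)$-plane.
The vector $\nabla\Psi$ is normal to it, so the angle $\vartheta$ of Lemma \ref{half-angle} turns by the same amount as the tangent.

At $p$ we have $\Psi_x=0$ and $\nu_3\ne c$, hence $\nu_1=0$ and $\Psi_t<0$ by \eqref{down}.
So we may take $\vartheta(p)=0$, and then $k<0$ along the curve.
If $\sigma$ were closed, $\vartheta$ would change by $\pm2\pi$ in one turn.
By Lemma \ref{half-angle}, $\nu_3-c$ would then be positive on returning to $p$, which is absurd.

Thus $\sigma$ is an arc.
Let $q$ be one of its endpoints, and let $\delta\in(0,t(p))$ be a regular value of $t$ along $\sigma$.
Follow $\sigma$ from $p$ towards $q$, up to the first point $q_\delta$ at height $\delta$.
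Lemma \ref{turning} gives $|\vartheta(q_\delta)|<\pi$, and so $\nu_3<c$ at $q_\delta$.
As $\delta\to0$ we have $q_\delta\to q$, whence $\nu_3\le c$ at $q$.
By \eqref{dpsi}, the differential of $\Psi|_{\Gamma_+}$ is $\lambda(\nu_3-c)\,dy$.
It does not vanish at $q$, so the inequality is strict.
\end{proof}

\section{Ros--Rosenberg type theorem}
\label{sec:main}

We can now prove the result stated in the Introduction.

\begin{theorem}
\label{main}
Let $\kappa\in\{0,-1\}$, and let $\Gamma\subset\mathbb M^2(\kappa)\times\{0\}$ be an admissible curve.
Let $M$ be a compact connected surface embedded in $\mathbb M^2(\kappa)\times\mathbb R$, with constant mean curvature $H>0$, such that $\partial M=\Gamma$ and $M\setminus\Gamma\subset\{t>0\}$.
Then $M$ is topologically a disk.
\end{theorem}

\begin{proof}
If $\kappa=-1$ and $H\le1/2$, an embedded compact $H$-surface bounded by a horoconvex curve of a slice is a vertical graph over $\Omega$ \cite[Theorem 2.2]{nsst}.
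We may thus assume $4H^2+\kappa>0$, and we have to show that $g=0$.

Suppose $g\ge1$, and let $O=(x_0,0,t_0)$ be a lowest point of $\gamma_1\cup\dots\cup\gamma_g$.
Then $0<t_0<h_*$ by Lemma \ref{height}.
For $T<t_0$ we have $M_T\cap\Pi\subset\gamma_0$, and the function $\Psi$ of Section \ref{sec:level} is defined.
By \eqref{values},
\begin{equation}
\label{mirror}
\Psi\le0\quad\text{on }M_T\cap\Pi.
\end{equation}

\begin{claim}
\label{claim1}
If $T<t_0$ is close enough to $t_0$, the maximum $\mu$ of $\Psi$ on $M_T\cap\{t=T\}$ is positive.
At every point where it is attained we have $y>0$, $\nu_3<c$, and $\Psi_t<0$.
\end{claim}

\begin{proof}
The domain $D$ lies below the hole near $O$, so $(x_0,T)\in D$.
The point of $M_+$ over $(x_0,T)$ tends to $O$ as $T\to t_0$, by Lemma \ref{reflection}.
By \eqref{values}, the value of $\Psi$ at this point tends to $-\Phi(O)$, which is positive by Proposition \ref{tension}.
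Hence $\mu>0$.

By \eqref{mirror}, a maximum point has $y>0$.
There $\nu_2>0$, so $\nu_3<1=c$.
Since $\Psi_x=0$, we get $\nu_1=0$ from \eqref{gradient}, and then $\Psi_t<0$ from \eqref{down}.
\end{proof}

We fix such a $T$ for the rest of the proof.

\begin{claim}
\label{claim2}
For some $\varepsilon>\mu$ the level set $\{\Psi=\varepsilon\}$ contains an arc $\sigma$ meeting $\Gamma_+$ transversally at its two endpoints, and $\nu_3<c$ at both of them.
At a highest point $p$ of $\sigma$ we have $\Psi_t<0$.
\end{claim}

\begin{proof}
By Claim \ref{claim1}, $\Psi>\mu$ just below any maximum point of $\Psi$ on $M_T\cap\{t=T\}$.
So for $\varepsilon>\mu$ close to $\mu$ the compact set $\{\Psi\ge\varepsilon\}$ is not empty, and the height of a highest point $p_\varepsilon$ of it tends to $T$ as $\varepsilon\to\mu$.
This set is disjoint from $\{t=T\}$, and from $\Pi$ by \eqref{mirror}.
In particular $\Psi(p_\varepsilon)=\varepsilon$.
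Every limit point of $p_\varepsilon$ has $t=T$ and $\Psi=\mu$.
By Claim \ref{claim1} and continuity, $\nu_3<c$ and $\Psi_t<0$ at $p_\varepsilon$ when $\varepsilon$ is close to $\mu$.
By Sard's theorem we can choose such an $\varepsilon$ satisfying the assumptions of Proposition \ref{arch}.
It remains to apply that proposition to the component $\sigma$ through $p\coloneqq p_\varepsilon$.
\end{proof}

Parametrize $\Gamma_+$ from one end to the other, and call $q_1$, $q_2$ the endpoints of $\sigma$ in the order in which they occur.

\begin{claim}
\label{claim3}
The derivative of $\Psi$ along $\Gamma_+$ is positive at $q_1$ and negative at $q_2$.
\end{claim}

\begin{proof}
The surface $M_+$ has genus zero, and the endpoints of $\sigma$ lie on the same boundary component.
So $M_+\setminus\sigma$ has two components.
One of them, $U$, contains the open subarc of $\Gamma_+$ between $q_1$ and $q_2$.
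The other one, $U'$, contains $\gamma_0$.

Take a point of $M_+$ slightly higher than $p$, with the same $x$-coordinate, and move it along $M_+$ at constant height until it reaches $\Pi$.
This path stays above $\sigma$ and below $O$, so it misses $\sigma$ and ends on $\gamma_0$.
Hence the points just above $p$ belong to $U'$, and at these points $\Psi<\varepsilon$ because $\Psi_t(p)<0$.
As $\sigma$ is a regular level curve, $\Psi<\varepsilon$ all along its side in $U'$, and $\Psi>\varepsilon$ all along its side in $U$.
The claim follows by transversality at $q_1$ and $q_2$.
\end{proof}

Along $\Gamma_+$ we have $d\Psi=\lambda(\nu_3-c)\,dy$, and $\nu_3-c<0$ at $q_1$ and $q_2$ by Claim \ref{claim2}.
Claim \ref{claim3} then says that the derivative of $y$ along $\Gamma_+$ is negative at $q_1$ and positive at the later point $q_2$.
This contradicts Remark \ref{convexity}.
Therefore $g=0$, and $M$ is a disk.
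\end{proof}

\begin{remark}
\label{final}
We close with some comments on the assumptions.
\begin{enumerate}
\item In $\mathbb R^3$, convexity was used only through two properties of the symmetric curve $\Gamma$.
The first is that $\Gamma\cap\{y>0\}$ is the graph of a smooth function $y=w(x)$, which gives Lemma \ref{reflection}.
The second is that $w'$ is never negative at one point and positive at a later one.
So Theorem \ref{main} holds for all such curves, convex or not.
In other words, if $\Gamma$ has the first property and $M$ has a handle, then $\Gamma$ has a waist.
\item The symmetry of $\Gamma$ gives the inequality $\nu_2>0$, on which Lemma \ref{half-angle} rests, and it gives the curves $\gamma_j$ that confine the level sets of $\Psi$.
We have no substitute for these facts when $\Gamma$ has no symmetry.
\item The restriction to surfaces enters in Proposition \ref{field}: the foliation must reach a depth equal to the bound of Lemma \ref{height}.
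We do not know how to replace this step for hypersurfaces of higher dimension.
\end{enumerate}
\end{remark}

\section*{List of notations}

\begin{enumerate}
\itemsep0.5em
\item Ambient space (Section \ref{sec:symmetric}):
\begin{itemize}
\item[$\lambda$, $\Lambda$:] the length of $\partial_x$, and its primitive vanishing at $y=0$.
\item[$\Pi$, $\pi$:] the plane $\{y=0\}$, and the projection $(x,y,t)\mapsto(y,t)$.
\item[$h_*$:] the maximal height of a compact $H$-graph over a slice, see \eqref{hstar}.
\end{itemize}
\item The surface (Section \ref{sec:symmetric}):
\begin{itemize}
\item[$W$, $\nu$:] the domain bounded by $M\cup\Omega$, and its outer unit normal along $M$.
\item[$M_+$, $\Gamma_+$:] the parts of $M$ and $\Gamma$ in $\{y\ge0\}$.
\item[$D$, $\rho$:] the domain $W\cap\Pi$, and the function whose graph is the interior of $M_+$.
\item[$\gamma_j$:] the components of $M\cap\Pi$, of which only $\gamma_0$ is not closed.
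\end{itemize}
\item Potentials and fields (Sections \ref{sec:translation}--\ref{sec:level}):
\begin{itemize}
\item[$V$:] the unit normal $(s,c)$ of the foliation by translation $H$-surfaces.
\item[$\Phi$:] the primitive of the flux form \eqref{omega} on $M_+$ vanishing on $\gamma_0$.
\item[$Z_f$:] the field associated with the chords of $W$, see Lemma \ref{chords}.
\item[$\Psi$:] the flux potential of the foliation minus $\Phi$, defined on $M_T=M_+\cap\{t\le T\}$.
\end{itemize}
\end{enumerate}

\end{document}
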